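\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tpsi}{\tilde\psi}

\title{Efficient estimators that are Gaussian in total variation:\\ quantile regression and varying-coefficient partially linear models\\ in nearly linear dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inference for quantile regression and other estimating equations rests on a normal approximation, and the available joint approximations need the number of parameters $p$ to be far smaller than the sample size $n$. We show that this restriction can be removed, up to logarithmic factors, at no cost in efficiency. For $p$ as large as $n/(\log n)^{C}$, we construct a randomized estimator and a matrix $\hat\Omega$ such that, given $\hat\Omega$, the whole estimator is normal with covariance $\hat\Omega/n$, up to an error in total variation that can be smaller than any power of $n$. The matrix $\hat\Omega$ is $1+o(1)$ times the sandwich covariance. No likelihood is assumed: the errors may be heavy tailed and depend on the covariates, and the model may be misspecified. A logarithmic loss in the range of $p$ is shown to be unavoidable. We apply the result to quantile and composite quantile regression in the varying-coefficient partially linear model, with coefficient functions of any H\"older smoothness above $1/2$ and conditional densities that are analytic near the quantiles. All parametric and nonparametric components then become jointly Gaussian with the classical efficiency constants, and procedures designed for a Gaussian mean with known covariance keep their guarantees. Variable selection with the oracle property follows without a sparsity assumption.
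\end{abstract}

\section{Introduction}

Quantile methods let a regression model describe part of a conditional distribution and leave the rest unspecified. For a response $Y$, covariates $(U,X,Z)$ and levels $0<\tau_1<\cdots<\tau_q<1$, the varying-coefficient partially linear quantile model is
\begin{equation}\label{model}
Q_{\tau_k}(Y\mid U,X,Z)=\alpha_{0k}(U)+X^T\alpha(U)+Z^T\beta,\qquad k=1,\dots,q,
\end{equation}
where $X\in\R^{d_1}$ and $Z\in\R^{d_2}$. With $q=1$ this is semiparametric quantile regression, studied by Lee \cite{Lee} and by Wang, Zhu and Zhou \cite{WZZ}. With $q>1$ it underlies the composite quantile regression (CQR) of Zou and Yuan \cite{ZY}. Kai, Li and Zou \cite{KLZ} treated both cases. They proved normal limits for $\beta$ and for $\alpha(u)$ at a point, showed that CQR with many levels has efficiency at least $0.864$ relative to least squares, and obtained the oracle property of Fan and Li \cite{FL} for a penalized version. Their number of covariates is fixed, their coefficient functions have two derivatives, and each target has its own limit theorem. Bradic, Fan and Wang \cite{BFW}, Feng et al.\ \cite{FKXS} and Tu et al.\ \cite{Tu} studied how to choose the loss when the errors are independent of the covariates.

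The aim of this line of work is to have the inferential tools of the Gaussian linear model, at full efficiency, without assuming Gaussian errors. Dimension has been the main obstacle. Following Huber \cite{Huber} and Portnoy \cite{Portnoy}, normal approximations for regression quantiles were obtained by He and Shao \cite{HS}, Belloni et al.\ \cite{BCCF} and He et al.\ \cite{HPTZ}, all with $p$ below $\sqrt n$. Gaussian approximation of posteriors meets a similar barrier \cite{Spok}. Bias correction reaches larger $p$ for scalar targets of special form; see Chang, Kuchibhotla and Rinaldo \cite{CKR} and Liu et al.\ \cite{LMNR}. When $p$ is proportional to $n$, exact risks and coordinatewise limits are known under strong assumptions on the design \cite{EK,DM,LBE,ZVZ}.

The theory of asymptotic equivalence \cite{BL} gives joint approximations in total variation, but it relies on a model for the errors. Grama and Nussbaum \cite{GN} treat a function of one variable when the error density is known. Cai and Zhou \cite{CZ} allow an unknown symmetric density, common to all observations, and work with binned medians. Lou, Bresler and Pananjady \cite{LBP} convert particular known location families into Gaussian ones. These results do not cover an estimating equation under an unknown joint distribution.

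This paper makes three contributions. In Section~\ref{s2} we construct, for a general estimating equation with up to $n/(\log n)^C$ parameters, an estimator that is Gaussian in total variation, with an observed covariance matrix that is asymptotically the sandwich matrix. To our knowledge this is the first such result without a likelihood. The estimator is a stochastic approximation scheme whose iterates stay Gaussian while their means follow the population recursion.

In Section~\ref{s3} we apply the construction to \eqref{model}. A single normal approximation holds jointly for $\beta$ and all the coefficient functions, under heteroscedasticity of unknown form. In Section~\ref{s4} we derive the consequences for variable selection. Section~\ref{s5} shows that the range of $p$ is sharp up to the power of the logarithm, and Section~\ref{s6} discusses limitations. Regularity conditions and proofs are collected in Section~\ref{s7}.

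\section{Gaussian estimation without a likelihood}\label{s2}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\preceq$ for the semidefinite order. The densities of $N(0,b^2I)$ and $N(0,B)$ are $\phi_b$ and $\phi_B$, and $\zeta$ is a standard normal variable or vector independent of everything else.

Let $\xi,\xi_1,\dots,\xi_n$ be i.i.d.\ observations. Let $x=x(\xi)$ be a $p\times q$ matrix, where $q$ is fixed. Let $\psi(\xi,a)\in\R^q$, $a\in\R^q$, be a score whose $k$th coordinate $\psi_k(\xi,a_k)$ depends on $a$ only through $a_k$, and let $\psi'$ collect the derivatives $\partial\psi_k/\partial a_k$. With $\psi$ and $\psi'$ evaluated at $(\xi,x^T\theta)$, put
\[
M(\theta)=E(x\psi),\qquad \Gamma(\theta)=-E\{x\diag(\psi')x^T\},\qquad V(\theta)=E(x\psi\psi^Tx^T).
\]
The target $\theta_*\in\R^p$ solves $M(\theta)=0$, exactly or nearly. Its sandwich matrix is
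\[
\Sigma=\Gamma(\theta_*)^{-1}V(\theta_*)\Gamma(\theta_*)^{-1}.
\]

One number $L\ge\log n$ will bound all regularity constants; typically $L$ is a power of $\log n$. We assume that $\psi_k(\xi,\cdot)=\chi_k(\xi,\cdot)*\phi_{1/L}$ for a bounded function $\chi_k$. The convolution-smoothed quantile score of Fernandes, Guerre and Horta \cite{FGH}, with a Gaussian kernel of bandwidth at least $1/L$, is of this form. Fix the constants
\[
\delta=L^{-12},\qquad\gamma=L^{-30},\qquad\sigma=L^{29},\qquad\rho=L^{-77},
\]
and let $\tpsi_k=\chi_k*\phi_b$ with $b^2=L^{-2}-\delta^2$. Then $\tpsi_k$ is an entire function of $a_k$, and $\tpsi_k*\phi_\delta=\psi_k$.

We first attach to an observation $\xi$ and a point $T\in\R^q$ a random vector $u\in\R^{2q}$ and a random symmetric $2q\times2q$ matrix $w$. With $\tpsi$ and $\tpsi'$ evaluated at $(\xi,T)$, let
\[
u_0=\begin{pmatrix}\tpsi\\0\end{pmatrix},\qquad
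w_0=\begin{pmatrix}\tpsi\tpsi^T&\diag(\tpsi')\\ \diag(\tpsi')&0\end{pmatrix}.
\]
For $t=(t_1,t_2)\in\mathbb C^q\times\mathbb C^q$ and $y\in\R^{2q}$ define
\[
g(t)=1+i\sum_{k=1}^q t_{1k}\tpsi_k(\xi,T_k-it_{2k}),\qquad g_0(t)=\exp(iu_0^Tt+t^Tw_0t/2),
\]
\begin{equation}\label{nu}
H=g_0+(g-g_0)/\rho,\qquad \nu(y)=\phi_\sigma(y)\,E\,H(\zeta/\sigma-iy/\sigma^2).
\end{equation}
The function $\nu$ is real and has integral one. With probability $1-\rho$, set $(u,w)=(u_0,w_0)$. With probability $\rho$, set $w=\sigma^2I$ and draw $u$ from the density proportional to the positive part of $\nu$.

A \emph{Gaussian step} takes a vector $G\in\R^p$, a number $m$ and symmetric $p\times p$ matrices $\Lambda,\Lambda',D$. The vector $G$ is meant to have covariance $\Lambda/m$, and the output is meant to have covariance $\Lambda'/m$.
\begin{enumerate}
\item[(i)] Draw $N\sim\mathrm{Poisson}(\gamma m)$ and take $N$ unused observations, numbered $1,\dots,N$. Put $\mathbf X=(x_1,\dots,x_N)$, where $x_j=x(\xi_j)$.
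\item[(ii)] Obtain $T_1,\dots,T_N\in\R^q$ by adding $N(0,\delta^2I-\mathbf X^T\Lambda\mathbf X/m)$ noise to $\mathbf X^TG$.
\item[(iii)] For each $j$, draw $(u_j,w_j)$ from $(\xi_j,T_j)$ as above, and let $A_j=(Dx_j,\Lambda x_j)/m$. Return
\begin{equation}\label{step}
G+\sum_{j=1}^NA_ju_j+N\Bigl(0,\ \frac{\Lambda'-\Lambda}{m}-\sum_{j=1}^NA_jw_jA_j^T\Bigr).
\end{equation}
\end{enumerate}

The idea is as follows. If $G\sim N(\theta,\Lambda/m)$, part (ii) makes the $T_j$ independent $N(x_j^T\theta,\delta^2I)$ vectors, so that the observations no longer share a common estimation error. The terms $A_ju_0$ form a Robbins--Monro update \cite{RM}. The terms $A_jw_0A_j^T$ account for the change in covariance caused by that update, and the added noise makes up the difference to $\Lambda'/m$. A similar adjustment of injected noise is used in stochastic gradient sampling \cite{AKW,VZT}. The new ingredient is the rare draw from $\nu$. It cancels \emph{all} higher cumulants, and its cost in variance is proportional to $\rho\sigma^2=L^{-19}$. As in \cite{LBP}, we sample from the positive part of a signed density that is almost positive.

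The estimator is computed in three stages.\emph{Stage 1.} Let $m_0=nL^{-8}$ and draw $G\sim N(0,I/m_0)$. Apply $\lceil4L^{35}\rceil$ Gaussian steps with $m=m_0$, $\Lambda=\Lambda'=I$ and $D=L^{-3}I$.

\emph{Stage 2.} Split the result into $G_\pm=G\pm m_0^{-1/2}\zeta$. Take $N=\lfloor nL^{-33}\rfloor$ unused observations, and generate $T_j$ from $G_+$ as in (ii), with $2I/m_0$ in place of $\Lambda/m$. With $\tpsi_j=\tpsi(\xi_j,T_j)$ and $\tpsi'_j=\tpsi'(\xi_j,T_j)$, set
\[
\hat\Gamma=-\frac1N\sum_jx_j\diag(\tpsi_j')x_j^T,\qquad
\hat V=\frac1N\sum_jx_j\tpsi_j\tpsi_j^Tx_j^T,\qquad
\hat\Sigma=\hat\Gamma^{-1}\hat V\hat\Gamma^{-1}.
\]

\emph{Stage 3.} Let $r=1-\gamma(1-L^{-2})$ and $m_k=nL^{-14}r^{1-k}$ for $k\ge1$. Let $K$ be the largest index with $m_K\le n(1-3L^{-2})$. Add $N(0,\hat\Sigma/m_1-2I/m_0)$ noise to $G_-$. For $k=1,\dots,K-1$, apply a Gaussian step with $m=m_k$, $\Lambda=\hat\Sigma$, $\Lambda'=r\hat\Sigma$ and $D=\hat\Gamma^{-1}$. Call the result $\hat\theta$, and put $\hat\Omega=n\hat\Sigma/m_K$.

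If the data run out, $\hat\Gamma$ is singular or a required covariance matrix is not positive semidefinite, return $(\hat\theta,\hat\Omega)=(0,I)$. The procedure depends only on $n$, $L$ and the functions $x$ and $\chi$. It uses each observation at most once, and it consists of matrix operations and draws in dimension $2q$.

\begin{theorem}\label{main}
Suppose that $L\ge\log n$, that $n$ exceeds a constant depending only on $q$, and that conditions {\rm(A1)--(A3)} of Section~\ref{s7} hold. Let $\varepsilon_n=e^{-L}+L^5\sqrt n\,|M(\theta_*)|$. Then
\begin{equation}\label{tv}
\TV\bigl\{(\hat\theta,\hat\Omega),\ (\theta_*+n^{-1/2}\hat\Omega^{1/2}\zeta,\ \hat\Omega)\bigr\}\le\varepsilon_n,
\end{equation}
and, with probability at least $1-\varepsilon_n$,
\begin{equation}\label{cov}
(1-L^{-1})\Sigma\preceq\hat\Omega\preceq(1+L^{-1})\Sigma .
\end{equation}
\end{theorem}

Apart from boundedness of the score, the conditions ask for a lower bound $1/L$ on the variance of the score and on the population curvature, and for $\|x\|^2\le nL^{-150}$ when $E(xx^T)\preceq I$. For a standardized design $\|x\|^2$ is of order $p$. With $L=(\log n)^2$ and $M(\theta_*)=0$, the dimension may therefore be of order $n/(\log n)^{300}$, and the error in \eqref{tv} is $n^{-\log n}$.

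\begin{remark}
Theorem~\ref{main} assumes no relation between the response and the covariates beyond the equation defining $\theta_*$. It therefore covers misspecified models. In that generality $\Sigma$ is the semiparametric efficiency bound; see Chamberlain \cite{Cham}.
\end{remark}

\begin{remark}
Approximation in total variation controls all events at once. For instance, $n(\hat\theta-\theta_*)^T\hat\Omega^{-1}(\hat\theta-\theta_*)$ is within $\varepsilon_n$ of $\chi^2_p$, and the same holds for any subvector with its own degrees of freedom. Consistency of $\hat\Omega$ would not suffice for this when $p$ is large. What matters is that the estimator is built to have the reported covariance.
\end{remark}

\section{Semiparametric quantile and composite quantile regression}\label{s3}

We return to \eqref{model}, with $U\in[0,1]$ and with $q$ and $d_1$ fixed. The dimension $d_2$ may grow with $n$. Let $\epsilon_k=Y-Q_{\tau_k}(Y\mid U,X,Z)$, and let $F_k$ and $f_k$ be its conditional distribution function and density. They may depend on the covariates in any measurable way.

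Write $\ell=\log n$. Divide $[0,1]$ into $J=\lfloor n\ell^{-301}\rfloor$ cells of equal length, and let $\mathbf b(U)\in\R^J$ be $\sqrt J$ times the vector of cell indicators. In this section $x_k$ denotes the $k$th column of $x$, namely
\[
x_k=\bigl(e_k\otimes\mathbf b(U),\ X\otimes\mathbf b(U),\ Z\bigr),
\]
where $e_k$ is the $k$th unit vector in $\R^q$. The target $\theta_*$ lists the values of the functions $\alpha_{0k}$ and $\alpha$ at the cell midpoints, divided by $\sqrt J$, followed by $\beta$.

We smooth the quantile score and remove the smoothing bias by extrapolation, as in Schucany and Sommers \cite{SS}. Let $h_0^2,\dots,h_{\lceil\ell\rceil}^2$ be the extremal points of the Chebyshev polynomial of degree $\lceil\ell\rceil$ on $[\ell^{-4},\ell^{-2}]$. Let $c_l$ be the weights for which $\sum_lc_lP(h_l^2)=P(0)$ for every polynomial $P$ of at most that degree. For chosen weight functions $\omega_k=\omega_k(U,X,Z)$, set
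\begin{equation}\label{score}
\psi_k(\xi,a)=\omega_k\Bigl\{\tau_k-\sum_lc_l\Phi\Bigl(\frac{a-Y}{h_l}\Bigr)\Bigr\},
\end{equation}
where $\Phi$ is the standard normal distribution function. Run the procedure of Section~\ref{s2} with $L=\ell^2$, after rescaling $x$ by a small constant so that $E(xx^T)\preceq I$, and express the output on the original scale. With $\tau_{kk'}=\tau_k\wedge\tau_{k'}-\tau_k\tau_{k'}$, define
\[
\Gamma_J=E\sum_k\omega_kf_k(0)x_kx_k^T,\qquad
V_J=E\sum_{k,k'}\tau_{kk'}\omega_k\omega_{k'}x_kx_{k'}^T,\qquad
\Sigma_J=\Gamma_J^{-1}V_J\Gamma_J^{-1}.
\]

\begin{theorem}\label{vc}
Under conditions {\rm(C1)--(C4)} of Section~\ref{s7}, with H\"older exponent $s\in(1/2,1]$, the bound \eqref{tv} holds for all large $n$ with
\[
\varepsilon_n=Cn^{1/2-s}(\log n)^{311}.
\]
Moreover, $\|\hat\Omega-\Sigma_J\|\le C(\log n)^{-1/2}$ with probability at least $1-\varepsilon_n$, and the eigenvalues of $\Sigma_J$ are bounded away from zero and infinity. All constants depend only on those in the conditions.
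\end{theorem}

Thus \eqref{model} is converted into a Gaussian linear model for $\beta$ and for the coefficient functions on a very fine grid. Smoother functions are included, and any smoothing can be carried out afterwards on the Gaussian data. The estimator of $\beta$ does not depend on that choice. No moment of $Y$ is needed, nor any smoothness of $E(Z\mid U)$.

We now read off the efficiency in two cases. First let $q=1$ and $\omega_1=f_1(0)$. Then
\[
\Sigma_J=\tau_1(1-\tau_1)\{Ef_1(0)^2x_1x_1^T\}^{-1},
\]
which has the form of the efficiency bound for a conditional quantile restriction \cite{NP}. Step functions are dense in $L^2$. Hence, for a fixed distribution, the block of $\Sigma_J$ for $\beta$ converges to $\tau_1(1-\tau_1)\{Ef_1(0)^2\tilde Z\tilde Z^T\}^{-1}$, where $\tilde Z$ is the residual of $Z$ after projection, with weight $f_1(0)^2$, on functions of the form $a_0(U)+X^Ta(U)$. In the partially linear case this is the bound of Lee \cite{Lee}. The weight may be estimated from a separate subsample of size $o(n)$. The theorem then applies conditionally on that subsample, and uniform consistency of the weight gives the same limit.

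Next let the error $\epsilon$ be independent of the covariates, with density $f$ and distribution function $F$, and take $\omega_k=1$. Replace $(X\otimes\mathbf b(U),Z)$ by its residual $\tilde x$ from linear projection on $\mathbf b(U)$. This reparametrizes only the baselines, and it makes $\Gamma_J$ and $V_J$ block diagonal. The block of $\Sigma_J$ for $(\alpha,\beta)$ is therefore
\[
R_2(q)\,(E\tilde x\tilde x^T)^{-1},\qquad R_2(q)=\frac{\sum_{k,k'}\tau_{kk'}}{[\sum_kf\{F^{-1}(\tau_k)\}]^2}.
\]
The least-squares formula has $\operatorname{Var}(\epsilon)$ in place of $R_2(q)$. This is the factor found in \cite{KLZ}. Their efficiency comparison, including the bound $0.864$ for many equally spaced levels, therefore holds jointly in nearly linear dimension.

\section{Variable selection}\label{s4}

By \eqref{tv}, any rule applied to $(\hat\theta,\hat\Omega)$ has, for any loss with values in $[0,1]$, a risk within $\varepsilon_n$ of its risk in the Gaussian model with known covariance. The false discovery proportion is such a loss. Every rule that controls the false discovery rate in the Gaussian model therefore controls it in \eqref{model} up to $\varepsilon_n$. This applies to the selection of components of $\beta$ and of coefficient functions alike.

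We record the oracle property for one simple rule. Let $S=\{j:\beta_j\ne0\}$. Let $\hat\Omega_{jj}$ and $\Sigma_{J,jj}$ be the diagonal entries that correspond to $\beta_j$, and put
\[
\hat S=\{j:\ n\hat\beta_j^2>2\hat\Omega_{jj}\log d_2\}.
\]
In the spirit of Wang and Leng \cite{WL}, let $\tilde\theta$ minimize $(\hat\theta-\theta)^T\hat\Omega^{-1}(\hat\theta-\theta)$ subject to $\beta_j=0$ for $j\notin\hat S$. Let $\mathcal A$ index the coefficient functions together with $S$.

\begin{theorem}[Oracle property]\label{oracle}
Assume the conditions of Theorem~\ref{vc} and let $d_2\to\infty$. Suppose that, for some fixed $\eta>0$ and all $j\in S$,
\[
\sqrt n\,|\beta_j|\ge(1+\eta)\Sigma_{J,jj}^{1/2}\bigl(\sqrt{2\log d_2}+\sqrt{2\log|S|}\bigr).
\]
Then:
\begin{enumerate}
\item[\rm(a)] $P(\hat S=S)\to1$;
\item[\rm(b)] with $\tilde\Omega=\{(\hat\Omega^{-1})_{\mathcal{AA}}\}^{-1}$, the pair $(\tilde\theta_{\mathcal A},\hat\Omega)$ is within $o(1)$ in total variation of $(\theta_{*\mathcal A}+n^{-1/2}\tilde\Omega^{1/2}\zeta,\hat\Omega)$;
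\item[\rm(c)] $\tilde\Omega\preceq\Gamma_{J,\mathcal{AA}}^{-1}V_{J,\mathcal{AA}}\Gamma_{J,\mathcal{AA}}^{-1}+o_P(1)I$.
\end{enumerate}
\end{theorem}

The matrix on the right of (c) is the sandwich covariance of the fit that is told $S$ in advance. The set $S$ may have any size. The signal condition has the form of the exact recovery boundary for independent Gaussian coordinates; see Butucea et al.\ \cite{BNST}.

\section{The range of the dimension}\label{s5}

The exponent $150$ has not been optimized. The following example shows that a logarithmic factor is nevertheless needed, for any procedure.

\begin{example}
Let $q=1$, $n=\lfloor\frac12p\log p\rfloor$ and $L=\log n$. Let $x=\sqrt p\,e_j$ with $j$ uniform on $\{1,\dots,p\}$. Let $Y=x^T\theta_*+\epsilon$, where $\epsilon\sim N(0,1)$ and $\sqrt p\,\theta_*\in\{0,6\}^p$, and take $\psi(\xi,a)=\Phi(Y-a)-1/2$. Then $E(xx^T)=I$, $M(\theta_*)=0$ and $\Sigma=(\pi/3)I$. Conditions (A2) and (A3) hold for large $n$, with the box $[0,6/\sqrt p]^p$ as the convex set. Only the bound on $\|x\|^2=p\sim2n/\log n$ fails.

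Suppose that some procedure satisfied \eqref{tv} and \eqref{cov} with $\varepsilon_n\to0$, uniformly in $\theta_*$. Under the approximating law, each coordinate of $\sqrt p(\hat\theta-\theta_*)$ would have conditional variance at most $\{2\pi/3+o(1)\}/\log p$. By a union bound, all coordinates would be smaller than $3$ in absolute value with probability tending to one, so rounding would recover $\theta_*$. However, by the coupon collector theorem, some coordinate receives no observation with probability tending to one. Under the uniform prior, the probability of recovery is then at most $1/2+o(1)$. This is a contradiction.
\end{example}

\section{Discussion}\label{s6}

The results identify what is possible asymptotically. With the present constants they have no force at practical sample sizes, and for that reason we report no simulations. The main open problem is to find the smallest power of $\log n$, which lies between $1$ and $150$ in Theorem~\ref{main}, together with a practical version of the correction \eqref{nu}.

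The estimator is randomized, and its Gaussian law is an average over the covariates, the responses and the randomization. We do not claim the same law conditionally on the design. Nor do we claim that the data can be reconstructed from $\hat\theta$, since a particular distribution may carry information beyond the estimating equation.

Analyticity of the conditional densities is used in Theorem~\ref{vc} only to remove the bias of smoothing the quantile score. It is not needed if the smoothed coefficients are themselves the target. Theorem~\ref{main} allows $L$ to be a small power of $n$, which suggests a trade between finitely many derivatives and a smaller dimension. We have not worked out the best form of that trade.

\section{Proofs}\label{s7}

Theorem~\ref{main} uses the following conditions.
\begin{enumerate}
\item[(A1)] $E(xx^T)\preceq I$, and $\|x\|^2\le nL^{-150}$ almost surely.
\item[(A2)] $\psi_k(\xi,\cdot)=\chi_k(\xi,\cdot)*\phi_{1/L}$ with $\chi_k$ measurable and $|\chi_k|\le L/q$.
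\item[(A3)] $|\theta_*|\le L$ and $V(\theta_*)\succeq I/L$. Moreover, $\Gamma(\theta)\succeq I/L$ on a convex set that contains $\theta_*$ and the sequence $\theta^0=0$, $\theta^{k+1}=\theta^k+L^{-33}M(\theta^k)$.
\end{enumerate}
If $M(\theta_*)=0$, the last part of (A3) holds whenever $\Gamma\succeq I/L$ on the ball of radius $|\theta_*|$ about $\theta_*$, because the recursion is then a contraction; see \eqref{contract}.

Theorems~\ref{vc} and~\ref{oracle} use the following conditions, with fixed positive constants $c$, $C$ and $c(R)$.
\begin{enumerate}
\item[(C1)] The density of $U$ on $[0,1]$ lies between $c$ and $C$. The functions $\alpha_{0k}$ and the coordinates of $\alpha$ have H\"older norm of order $s\in(1/2,1]$ at most $C$, and $|\beta|\le C$.
\item[(C2)] For $W=(1,X^T,Z^T)^T$ and all $v$, $E(WW^T\mid U)\succeq cI$ and $E\{(v^TW)^4\mid U\}\le C|v|^4$. Also, $|X|\le C$ and $|Z|^2\le n(\log n)^{-301}$.
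\item[(C3)] Almost surely, each $f_k$ is bounded by $C$, is $C$-Lipschitz, and is at least $c(R)$ on $[-R,R]$ for every $R$. Also, $|f_k^{(j)}(y)|\le C^{j+1}j!$ for $|y|\le c$ and all $j\ge0$.
\item[(C4)] $c\le\omega_k\le C$.
\end{enumerate}
Condition (C3) holds for normal, logistic, Cauchy, Student and finite normal mixture errors whose parameters vary with the covariates in a compact set.

Below, $n$ is large, and $c$ and $C$ may change from line to line. Until the proof of Theorem~\ref{main} is complete, they depend only on $q$. By (A1) and (A2), the quantities $|\psi|$ and $|\tpsi|$ are at most $L$, while $|\psi_k'|$, $|\tpsi_k'|$, $\|\Gamma(\theta)\|$ and $\|V(\theta)\|$ are at most $L^2$. Since $I/L\preceq\Gamma(\theta_*)\preceq L^2E(xx^T)$, we have $1\le p\le qnL^{-147}$. In particular, $p\le n\le e^L$ and $n\ge L^{146}$.

We use the matrix Bernstein inequality \cite[Theorem 1.4]{Tropp} in the following form. Let $Y_j$ be i.i.d.\ symmetric $p\times p$ matrices with $\|Y_j\|\le R$ and $\lambda\|EY_1^2\|\le v$. If $N=\lambda$, or if $N$ is an independent Poisson variable with mean $\lambda$, then
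\begin{equation}\label{bern}
P\Bigl(\Bigl\|\sum_{j\le N}Y_j-\lambda EY_1\Bigr\|>t\Bigr)\le2p\exp\Bigl(-\frac{t^2}{2v+4Rt/3}\Bigr).
\end{equation}
The Poisson case follows by keeping each of $n'$ terms with probability $\lambda/n'$ and letting $n'\to\infty$.

\begin{lemma}\label{gadget}
For every $(\xi,T)$, the function $\nu$ in \eqref{nu} is real, has integral one, and satisfies
\begin{equation}\label{ident}
(1-\rho)g_0(t)+\rho\,e^{\sigma^2|t|^2/2}\int e^{it^Ty}\nu(y)\,dy=g(t),\qquad t\in\R^{2q}.
\end{equation}
Its negative part satisfies $\rho\int\nu_-\le Ce^{-L^4/4}$.
\end{lemma}

\begin{proof}
For real $a$ and $y$ we have $|\phi_b(a+iy)|=\phi_b(a)e^{y^2/(2b^2)}$. Hence $|\tpsi_k(\xi,T_k-it_{2k})|\le Le^{L^2|t|^2}$. Also $|u_0|\le L$ and $\|w_0\|\le2L^2$. So $g$ and $g_0$ are entire and bounded by $Ce^{CL^2|t|^2}$. Both have the expansion
\[
1+it_1^T\tpsi+\sum_kt_{1k}t_{2k}\tpsi_k'+O(|t|^3).
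\]
Applying the Schwarz lemma on complex lines for $|t|\le1/L$, and the growth bound elsewhere, we get
\begin{equation}\label{Hb}
|H(t)-1|\le C\{L|t|+\rho^{-1}(L|t|)^3\}e^{CL^2|t|^2},\qquad t\in\mathbb C^{2q}.
\end{equation}
Since $\sigma\gg L$, we may shift the contour by $-iy/\sigma^2$ to obtain
\[
(2\pi)^{-2q}\int_{\R^{2q}}e^{-it^Ty}e^{-\sigma^2|t|^2/2}H(t)\,dt=\nu(y).
\]
By \eqref{Hb}, $|\nu(y)|\le C\rho^{-1}\phi_\sigma(y)\exp(CL^2|y|^2/\sigma^4)$. Thus $\nu$ is integrable, with Fourier transform $e^{-\sigma^2|t|^2/2}H(t)$. This gives \eqref{ident} and $\int\nu=H(0)=1$. The function $\nu$ is real because $H(-t)=\overline{H(t)}$ for real $t$.

If $|y|\le\sigma L^2$, then $|\zeta/\sigma-iy/\sigma^2|\le(|\zeta|+L^2)/\sigma$. By \eqref{Hb},
\[
|\nu(y)/\phi_\sigma(y)-1|\le CL^3/\sigma+CL^9/(\rho\sigma^3)\le C/L<1 .
\]
So $\nu$ is positive in this region. Integrating the bound on $|\nu|$ over its complement gives the last claim.
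\end{proof}

The next lemma is a Lindeberg argument with a complementary Gaussian variance, a device familiar from martingale central limit theorems \cite{Bolt}. Poissonization removes the discretization error.

\begin{lemma}\label{comp}
Let $B$ be positive definite and $\mu\in\R^p$. Let $(S_j,Q_j)$ be i.i.d.\ pairs of a vector and a symmetric matrix, with $Q_j\preceq B/4$. Suppose that, for every $\Xi\succeq B/2$,
\begin{equation}\label{gen}
\bigl\|E\phi_{\Xi-Q_1}(\cdot-S_1)-\phi_\Xi+\mu^T\nabla\phi_\Xi\bigr\|_{L^1}\le\varepsilon .
\end{equation}
Let $N\sim\mathrm{Poisson}(\lambda)$ be independent of the pairs, and let $\mathcal E$ be the event that $\sum_{j\le k}Q_j\preceq B/2$ for all $k\le N$. Suppose that, given $N$ and the pairs, a vector $G'$ has law $N(\sum_{j\le N}S_j,\,B-\sum_{j\le N}Q_j)$ on $\mathcal E$. Then
\[
\TV\{G',N(\lambda\mu,B)\}\le\lambda\varepsilon+P(\mathcal E^c).
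\]
\end{lemma}

\begin{proof}
Write $N=N(\lambda)$ for a Poisson process $N(t)$ of unit rate, and put
\[
y_t=\sum_{j\le N(t)}S_j+(\lambda-t)\mu,\qquad \Xi_t=B-\sum_{j\le N(t)}Q_j .
\]
Let $\vartheta$ be the smaller of $\lambda$ and the first time at which $\Xi_t\succeq B/2$ fails. Then $\Xi_t\succeq B/4$ for $t\le\vartheta$. For a Borel set $A$, let $\pi(y,\Xi)=\int_A\phi_\Xi(z-y)\,dz$. By Dynkin's formula,
\[
E\pi(y_\vartheta,\Xi_\vartheta)-\pi(\lambda\mu,B)
=E\int_0^\vartheta\bigl\{E_{S,Q}\,\pi(y_t+S,\Xi_t-Q)-\pi(y_t,\Xi_t)-\mu^T\nabla_y\pi(y_t,\Xi_t)\bigr\}\,dt,
\]
where $(S,Q)$ is an independent copy of $(S_1,Q_1)$. By \eqref{gen}, the integrand is at most $\varepsilon$ in absolute value. On $\mathcal E$ we have $\vartheta=\lambda$, and $\pi(y_\vartheta,\Xi_\vartheta)$ is the conditional probability that $G'\in A$. Off $\mathcal E$, these two numbers differ by at most one.
\end{proof}

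\begin{lemma}\label{steplem}
Assume {\rm(A1)} and {\rm(A2)}, with $p\le n$. Let $\theta\in\R^p$, and let $G\sim N(\theta,\Lambda/m)$ be independent of an unlimited supply of unused observations. Suppose that
\[
nL^{-14}\le m\le n,\qquad L^{-6}I\preceq\Lambda\preceq L^5I,\qquad\|D\|\le L^2,\qquad\Lambda/2\preceq\Lambda'\preceq\Lambda,
\]
and that
\begin{equation}\label{lyap}
\Lambda'-\Lambda\succeq\gamma\{DV(\theta)D-D\Gamma(\theta)\Lambda-\Lambda\Gamma(\theta)D+L^{-8}I\}.
\end{equation}
Then the output of the Gaussian step is within $e^{-L^2}$ in total variation of $N\{\theta+\gamma DM(\theta),\Lambda'/m\}$.
\end{lemma}

\begin{proof}
Put $\lambda=\gamma m$, $B=\Lambda'/m$ and $\Lambda_m=\Lambda/m$.

\emph{Reduction to an i.i.d.\ sum.} Condition on $N$ and the observations, and suppose that the covariance in (ii) is positive semidefinite. Then the vectors $e_j=T_j-x_j^T\theta$ are independent $N(0,\delta^2I)$, and $\operatorname{Cov}(G,e_j)=\Lambda_mx_j$. Gaussian regression on the $e_j$ gives
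\[
G-\theta=\delta^{-2}\sum_j\Lambda_mx_je_j+N\Bigl(0,\ \Lambda_m-\delta^{-2}\sum_j\Lambda_mx_jx_j^T\Lambda_m\Bigr),
\]
with the last term independent of the $e_j$. When (ii) fails, define the $e_j$ as fresh $N(0,\delta^2I)$ vectors, and generate $(u_j,w_j)$ from $T_j=x_j^T\theta+e_j$. The pairs
\[
S_j=\delta^{-2}\Lambda_mx_je_j+A_ju_j,\qquad Q_j=\delta^{-2}\Lambda_mx_jx_j^T\Lambda_m+A_jw_jA_j^T
\]
are then i.i.d.\ and independent of $N$. If neither (ii) nor (iii) fails, the output minus $\theta$ is conditionally $N(\sum S_j,B-\sum Q_j)$.

\emph{The failure probabilities.} Let
\[
Q_j^+=\delta^{-2}\Lambda_mx_jx_j^T\Lambda_m+\|w_j\|A_jA_j^T,
\]
which is positive semidefinite and satisfies $Q_j\preceq Q_j^+$. We have $\|x\|^2/m\le L^{-136}$, $\|w_j\|\le\sigma^2$ and $\|A_j\|^2\le2L^{10}\|x_j\|^2/m^2$. Hence $\|Q_j^+\|\le3L^{-68}/m$, and in particular $Q_j\preceq B/4$. Since $E(\|w_j\|\mid\xi_j,T_j)\le3L^2$, we also have
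\[
\lambda\delta^{-2}E(\Lambda_mxx^T\Lambda_m)\preceq L^{-1}\Lambda_m,\qquad
\lambda E(\|w_j\|A_jA_j^T)\preceq6L^{-18}m^{-1}I .
\]
Apply \eqref{bern} to the $Q_j^+$, with $v=6L^{-64}/m^2$ and $t=L^{-7}/m$. It shows that $\sum_{j\le N}Q_j^+\preceq3L^{-1}\Lambda_m\preceq B/2$, except with probability $e^{-L^3}$. This event implies the event $\mathcal E$ of Lemma~\ref{comp}. It also implies $\delta^{-2}\Lambda_m\mathbf X\mathbf X^T\Lambda_m\preceq\Lambda_m$, which is equivalent to positive semidefiniteness in (ii).

For (iii), note that $E\{\tpsi(\xi,x^T\theta+e)\mid\xi\}=\psi(\xi,x^T\theta)$, and likewise for $\tpsi'$. The coordinates of $\tpsi$ are conditionally independent, with variances at most $\delta^2L^4=L^{-20}$. Thus $\tilde V=E(x\tpsi\tpsi^Tx^T)$ satisfies
\begin{equation}\label{Vt}
\|\tilde V-V(\theta)\|\le L^{-20}.
\end{equation}
Now
\[
m^2E(A_jw_jA_j^T)=(1-\rho)\{D\tilde VD-D\Gamma(\theta)\Lambda-\Lambda\Gamma(\theta)D\}
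+\rho\sigma^2\{DE(xx^T)D+\Lambda E(xx^T)\Lambda\}.
\]
This differs from $DV(\theta)D-D\Gamma(\theta)\Lambda-\Lambda\Gamma(\theta)D$ by at most $3L^{-9}$ in norm. Further,
\[
(A_jw_jA_j^T)^2\preceq2L^{-68}m^{-1}\|w_j\|A_jA_j^T .
\]
Apply \eqref{bern} with $R=2L^{-68}/m$, $v=12L^{-86}/m^2$ and $t=\gamma L^{-8}/(2m)=L^{-38}/(2m)$. The exponent is at least $cL^{10}$. By \eqref{lyap}, the covariance in \eqref{step} is therefore positive semidefinite, except with probability $e^{-L^3}$.

\emph{The exact identity.} We verify \eqref{gen} with $\mu=DM(\theta)/m$. First replace the normalized positive part of $\nu$ by $\nu$ itself. The two differ by at most $2\int\nu_-$ in $L^1$. By Lemma~\ref{gadget}, the function $E\phi_{\Xi-Q_1}(\cdot-S_1)$ changes by at most $Ce^{-L^4/4}$ in $L^1$.

Fix a frequency $z\in\R^p$, and let $t=A_1^Tz$. Thus $t_1=x^TDz/m$ and $t_2=x^T\Lambda_mz$. By \eqref{ident}, the Fourier transform of the modified function at $z$ is
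\[
e^{-z^T\Xi z/2}\,E\Bigl[\exp\Bigl(\frac{it_2^Te}{\delta^2}+\frac{|t_2|^2}{2\delta^2}\Bigr)
\Bigl\{1+i\sum_kt_{1k}\tpsi_k\bigl(\xi,(x^T\theta)_k+e_k-it_{2k}\bigr)\Bigr\}\Bigr].
\]
Given $\xi$, the exponential factor turns the density $\phi_\delta(e)$ into $\phi_\delta(e-it_2)$. Each $\tpsi_k$ is entire and bounded on horizontal strips, so we may substitute $e+it_2$ for $e$. The imaginary shifts cancel, and the expression becomes
\[
e^{-z^T\Xi z/2}\bigl[1+iE\{t_1^T\psi(\xi,x^T\theta)\}\bigr]=e^{-z^T\Xi z/2}(1+iz^T\mu).
\]
This is the Fourier transform of $\phi_\Xi-\mu^T\nabla\phi_\Xi$. Hence \eqref{gen} holds with $\varepsilon=Ce^{-L^4/4}$.

Since $\lambda\mu=\gamma DM(\theta)$ and $\lambda\le e^L$, Lemma~\ref{comp} and the two failure bounds complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first suppose that observations never run out. After each operation we replace the current vector by the Gaussian vector that approximates it. The errors add, because total variation does not increase under a Markov kernel. We also use the bound
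\[
\TV\{N(a,B),N(a',B)\}\le\|B^{-1}\|^{1/2}|a-a'| .
\]

\emph{Stage 1.} At each point $\theta^k$ of (A3),
\[
L^{-6}V(\theta^k)-2L^{-3}\Gamma(\theta^k)+L^{-8}I\preceq(L^{-4}-2L^{-4}+L^{-8})I\preceq0 .
\]
So \eqref{lyap} holds, and Lemma~\ref{steplem} takes $N(\theta^k,I/m_0)$ to $N(\theta^{k+1},I/m_0)$. We have $M(\theta^k)=M(\theta_*)-\bar\Gamma_k(\theta^k-\theta_*)$, where $\bar\Gamma_k$ is an average of $\Gamma$ along a segment and $I/L\preceq\bar\Gamma_k\preceq L^2I$. Therefore
\begin{equation}\label{contract}
|\theta^{k+1}-\theta_*|\le(1-L^{-34})|\theta^k-\theta_*|+L^{-33}|M(\theta_*)| .
\end{equation}
The final center is within $Le^{-4L}+L|M(\theta_*)|$ of $\theta_*$. We replace $G$ by a $N(\theta_*,I/m_0)$ vector, at a cost of at most $e^{-3L}+L\sqrt n|M(\theta_*)|$.

\emph{Stage 2.} The vectors $G_+$ and $G_-$ are now independent $N(\theta_*,2I/m_0)$. By \eqref{bern}, $\sum_jx_jx_j^T\preceq2NI\preceq\delta^2m_0I/2$, except with probability $e^{-L^3}$. On this event the $T_j$ can be generated, and they are conditionally independent $N(x_j^T\theta_*,\delta^2I)$. Extend them off this event as in Lemma~\ref{steplem}. Then $\hat\Gamma$ and $\hat V$ are averages of i.i.d.\ matrices of norm at most $nL^{-148}$, with means $\Gamma(\theta_*)$ and $\tilde V$. By \eqref{bern} and \eqref{Vt},
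\begin{equation}\label{est}
\|\hat\Gamma-\Gamma(\theta_*)\|+\|\hat V-V(\theta_*)\|\le3L^{-20},
\end{equation}
except with probability $e^{-L^3}$. Since $L^{-5}I\preceq\Sigma\preceq L^4I$, the bound \eqref{est} implies
\[
\|\hat\Gamma^{-1}\|\le2L,\qquad\|\hat\Sigma-\Sigma\|\le CL^{-15},\qquad\tfrac12L^{-5}I\preceq\hat\Sigma\preceq2L^4I .
\]
The pair $(\hat\Gamma,\hat V)$ is independent of $G_-$ and of the unused observations. We condition on it and assume \eqref{est}.

\emph{Stage 3.} Since $\hat\Sigma/m_1\succeq2I/m_0$, the stage starts from $N(\theta_*,\hat\Sigma/m_1)$. With $D=\hat\Gamma^{-1}$ and $\Lambda=\hat\Sigma$, the bound \eqref{est} gives
\[
\|DV(\theta_*)D-D\Gamma(\theta_*)\Lambda-\Lambda\Gamma(\theta_*)D+\hat\Sigma\|\le CL^{-15}.
\]
Also $\Lambda'-\Lambda=\gamma(-\hat\Sigma+L^{-2}\hat\Sigma)$ and $L^{-2}\hat\Sigma\succeq L^{-7}I/2$. Thus \eqref{lyap} holds at $\theta_*$. The $k$th step takes $N(\theta_*,\hat\Sigma/m_k)$ to
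\[
N\{\theta_*+\gamma\hat\Gamma^{-1}M(\theta_*),\ \hat\Sigma/m_{k+1}\}.
\]
Moving the center back to $\theta_*$ costs at most $2\gamma L^4\sqrt n|M(\theta_*)|$. There are $K\le C\gamma^{-1}\log L$ steps, and the final law is $N(\theta_*,\hat\Omega/n)$. Since $1-4L^{-2}\le m_K/n\le1$, the bound \eqref{cov} holds.

\emph{The number of observations.} We have $m_{k+1}-m_k\ge\gamma(1-L^{-2})m_k$. The mean number of observations used in Stage 3 is therefore at most $m_K/(1-L^{-2})\le n(1-2L^{-2})$. Stages 1 and 2 use at most $6nL^{-3}$ on average. The total is a constant plus a Poisson variable, and it exceeds $n$ with probability at most $\exp(-cnL^{-4})\le e^{-L^3}$.

There are at most $L^{36}$ steps in all, so the errors sum to at most $\varepsilon_n/2$. Thus $(\hat\theta,\hat\Omega)$ is within $\varepsilon_n/2$ of a pair in which the first member is conditionally $N(\theta_*,\hat\Omega/n)$ and the second satisfies \eqref{cov}. Replacing the marginal law of the second member by the actual law of $\hat\Omega$ costs at most another $\varepsilon_n/2$.
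\end{proof}

From now on, constants may depend on those in (C1)--(C4). Define, conditionally on the covariates,
\[
\Psi_k(t)=\sum_lc_l\,E\,F_k(t+h_l\zeta)-\tau_k .
\]

\begin{lemma}\label{extrap}
For large $n$, $\sum_l|c_l|\le4$. Under {\rm(C3)}, uniformly in $t$ and in the covariates,
\[
|\Psi_k(t)-F_k(t)+\tau_k|+|\Psi_k'(t)-f_k(t)|\le C/\ell,\qquad|\Psi_k(0)|\le1/n .
\]
\end{lemma}

\begin{proof}
Write $\kappa=\lceil\ell\rceil$. The $c_l$ are Lagrange weights at a point outside the interval, so their signs alternate. The Chebyshev polynomial takes the values $\pm1$ alternately at the nodes. Hence $\sum|c_l|$ is the absolute value of that polynomial at zero, which is
\[
\cosh\Bigl(\kappa\log\frac{1+1/\ell}{1-1/\ell}\Bigr)\to\cosh2<4 .
\]
The first displayed bound of the lemma follows from $\sum c_l=1$, $h_l\le1/\ell$ and the Lipschitz continuity of $F_k$ and $f_k$.

Let $P$ be the Taylor polynomial of $F_k$ at zero, of degree $2\kappa+1$. By (C3), $|F_k(y)-P(y)|\le(C|y|)^{2\kappa+2}$ for $|y|\le c$. After enlarging $C$, the same bound holds for $|y|>c$, because $F_k$ is bounded and the $j$th term of $P$ is at most $(C|y|)^j$. Now $EP(h\zeta)$ is a polynomial in $h^2$ of degree at most $\kappa$, and its value at zero is $\tau_k$. Therefore
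\[
|\Psi_k(0)|\le4E(C|\zeta|/\ell)^{2\kappa+2}\le(C/\ell)^{\kappa+1}\le1/n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vc}]
We check (A1)--(A3) with $L=\ell^2$. By (C1) and (C2), $cI\preceq E(xx^T)\preceq CI$ and $\|x\|^2\le Cn\ell^{-301}$. So (A1) holds after the constant rescaling. We work on the original scale, where the recursion in (A3) has a step size $\kappa$ of order $L^{-33}$. Condition (A2) holds because $h_l\ge1/L$ and $\sum|c_l|\le4$.

Put $r_k=Q_{\tau_k}(Y\mid U,X,Z)-x_k^T\theta_*$, so that $|r_k|\le CJ^{-s}$. For a given $\theta$, put $\Delta=\theta-\theta_*$ and $a_k=x_k^T\Delta$. Conditioning on the covariates gives
\[
M(\theta)=-E\sum_k\omega_k\Psi_k(a_k-r_k)x_k,\qquad
\Gamma(\theta)=E\sum_k\omega_k\Psi_k'(a_k-r_k)x_kx_k^T .
\]
By Lemma~\ref{extrap} and $E(xx^T)\preceq CI$,
\begin{equation}\label{bias}
|M(\theta_*)|\le CJ^{-s},\qquad\|\Gamma(\theta_*)-\Gamma_J\|\le C/\ell .
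\end{equation}
At $\theta_*$, the score $\psi_k/\omega_k$ differs from $\tau_k-1\{\epsilon_k\le0\}$ by at most $C$ everywhere, and by at most $4\Phi\{-\ell(|\epsilon_k|-|r_k|)\}$ when $|\epsilon_k|>|r_k|$. The conditional mean square of the difference is thus at most $C/\ell$. Consequently
\begin{equation}\label{VJ}
\|V(\theta_*)-V_J\|\le C\ell^{-1/2}.
\end{equation}
The matrix $(\tau_{kk'})$ is positive definite and $f_k(0)\ge c$. Hence the eigenvalues of $\Gamma_J$, $V_J$ and $\Sigma_J$ lie between positive constants.

It remains to find the convex set in (A3). Let $\Delta_{(j)}$ be the block of $\Delta$ that belongs to cell $j$, let $\Delta_\beta$ be its parametric block, and put $\eta_j=\sqrt J\Delta_{(j)}$. Define
\[
\Theta=\{\theta:\ |\Delta|\le R_1,\ \max_j|\eta_j|\le R_2\}.
\]
Here $R_1$ is a large constant and $R_2$ is a constant that is large relative to $R_1$. By (C1), $\Theta$ contains $0$. We show that $\Gamma$ is bounded below on $\Theta$ and that the recursion maps $\Theta$ into itself.

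For $\theta\in\Theta$, (C2) gives $E(a_k^4\mid U)\le C(R_1+R_2)^4$. Choose a constant $R$ so that $P(|a_k-r_k|>R\mid U)$ is sufficiently small. For any vector $v$, we can write $x_k^Tv=v_k(U)^TW$ for some function $v_k$. By (C2) and the Cauchy--Schwarz inequality,
\[
E\{(x_k^Tv)^2\,1(|a_k-r_k|\le R)\mid U\}\ge\tfrac12E\{(x_k^Tv)^2\mid U\}.
\]
By (C3) and Lemma~\ref{extrap}, it follows that $\Gamma(\theta)\succeq c_*I$ on $\Theta$ for large $n$, where $c_*>0$ depends on $R_1$ and $R_2$ but not on $n$. As in \eqref{contract},
\[
|\Delta+\kappa M(\theta)|\le(1-\kappa c_*)R_1+\kappa CJ^{-s}\le R_1 .
\]

Next fix a cell $j$. The recursion adds $\kappa\sqrt JM_{(j)}(\theta)$ to $\eta_j$, and $|\sqrt JM_{(j)}(\theta)|\le C$ because $X$ and $\Psi_k$ are bounded. So the constraint on $\eta_j$ is preserved if $|\eta_j|\le R_2-1$.

Suppose instead that $R_2-1<|\eta_j|\le R_2$. On the cell, write $a_k-r_k=a_k'+t_k$ with $t_k=Z^T\Delta_\beta-r_k$. Then $|a_k'|\le C|\eta_j|$ and $E(\sum_ka_k'^2\mid U)\ge c|\eta_j|^2$. Hence $E(\sum_k|a_k'|\mid U)\ge c|\eta_j|$. Also $E(|t_k|\mid U)\le C(R_1+1)$.

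By (C3), there is $c_1\in(0,1)$ such that $\operatorname{sign}(y)\{F_k(y)-\tau_k\}\ge c_1$ for $|y|\ge1$. Treating the cases $|a|\ge|t|+1$ and $|a|<|t|+1$ separately, we obtain, for all real $a$ and $t$,
\[
a\{F_k(a+t)-\tau_k\}\ge c_1|a|-2(|t|+1).
\]
Together with Lemma~\ref{extrap}, this gives
\begin{align*}
-\eta_j^T\sqrt JM_{(j)}(\theta)&=J\,E\Bigl\{1(U\in\text{cell }j)\sum_k\omega_ka_k'\Psi_k(a_k'+t_k)\Bigr\}\\
&\ge(c-C/\ell)|\eta_j|-C(R_1+1).
\end{align*}
The constants here do not depend on $R_2$, so the right side is at least $1$ if $R_2$ is large enough. The recursion then changes $|\eta_j|^2$ by at most $-2\kappa+C\kappa^2<0$. This proves (A3).

Theorem~\ref{main} now applies. By \eqref{bias}, its error is at most $e^{-\ell^2}+C\ell^{10}\sqrt nJ^{-s}\le Cn^{1/2-s}\ell^{311}$. The bound on $\|\hat\Omega-\Sigma_J\|$ follows from \eqref{cov}, \eqref{bias} and \eqref{VJ}.
\end{proof}

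\begin{proof}[Proof of Theorem~\ref{oracle}]
By Theorem~\ref{vc}, we may assume that $\hat\theta$ is conditionally $N(\theta_*,\hat\Omega/n)$ and that $\|\hat\Omega-\Sigma_J\|=o(1)$.

The probability of selecting some $j\notin S$ is at most $2d_2\Phi(-\sqrt{2\log d_2})\to0$. For large $n$, missing a given $j\in S$ requires a standard normal variable to exceed $\sqrt{2\log|S|}+(\eta/2)\sqrt{2\log d_2}$. The probability of missing any of them is therefore at most $d_2^{-\eta^2/4}\to0$. This proves (a).

On the event $\hat S=S$, the vector $\tilde\theta_{\mathcal A}$ equals the generalized least-squares estimator restricted to $\mathcal A$. That estimator is conditionally $N(\theta_{*\mathcal A},\tilde\Omega/n)$, which proves (b).

Finally, $V_J^{-1}$ dominates the matrix obtained by padding $V_{J,\mathcal{AA}}^{-1}$ with zeros. Hence
\[
(\Sigma_J^{-1})_{\mathcal{AA}}=(\Gamma_JV_J^{-1}\Gamma_J)_{\mathcal{AA}}\succeq\Gamma_{J,\mathcal{AA}}V_{J,\mathcal{AA}}^{-1}\Gamma_{J,\mathcal{AA}} .
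\]
All these matrices have eigenvalues between positive constants, so taking inverses gives (c).
\end{proof}

\end{document}
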